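\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\oN}{{\mathbb N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\ol}{\overline}
\newcommand{\Ker}{\operatorname{Ker}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Generalised hyperk\"ahler geometry and hyperbolic monopoles}
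\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine the local structure of analytic generalised hyperk\"ahler manifolds of generic algebraic type, in every dimension, and show that the geometry of moduli spaces of hyperbolic monopoles is a real form of this geometry, with imaginary torsion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is {\em generalised hyperk\"ahler geometry}. It consists of a metric, a closed $3$-form $H$, and two hyperhermitian structures, parallel for the metric connections with torsion $H$ and $-H$ respectively. Gates, Hull and Ro\v cek \cite{GHR} discovered it in 1984 as the target geometry of sigma models with $(4,4)$ supersymmetry. If the two structures coincide, the manifold is hyperk\"ahler, and the general local solution is given by the twistor construction of \cite{HKLR}. If they commute, the equations become linear \cite{GHR}. Beyond these cases there are examples, such as certain compact Lie groups and moduli spaces of instantons on $S^3\times S^1$ \cite{H3,MV,W}, and there are constructions in superspace \cite{BLR,LIR}. We know of no description of the general solution.
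\par
We give such a description whenever the two $2$-spheres of complex structures are in generic relative position. The starting point is an idea which Bielawski and Schwachh\"ofer \cite{BS} introduced for a different purpose: two spheres of complex structures on a vector space define a {\em characteristic sheaf} on $Q=\oP^1\times\oP^1$. The answer takes two forms, according to whether the two spheres induce the same orientation.
\par
If they do, and the dimension is $4k$, the sheaf is a rank $2$ bundle on a smooth curve of bidegree $(k,k)$. We prove that the manifold is then locally a space of curves of genus $(k-1)^2$ in a complex {\em threefold} $Z$, equipped with a map $\rho:Z\to Q$ and an isomorphism $K_Z\simeq\rho^\ast K_Q$. Conversely, every such threefold produces a generalised hyperk\"ahler structure (Theorems \ref{forward} and \ref{converse}). This is much more rigid than hyperk\"ahler geometry. There is a canonical triholomorphic Killing field, and, when this field is in general position, the metric depends on a single holomorphic function of two variables, whatever the value of $k$. The manifold is then a space of spectral curves subject to a constraint of the same kind as for monopoles.
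\par
If the orientations are opposite, we prove that the manifold is cut out in the space of polynomials of bidegree $(k,k)$ by double contour integrals of one holomorphic function of three variables (Theorem \ref{odd}). Metrics of this kind arise from doubly projective superspace \cite{BLR,LIR}. The new statement is that there are no others of generic type.
\par
The family of generalised complex structures parameterised by $Q$ has been considered by Bredthauer \cite{Br} and by Glover and Sawon \cite{GS}. For $k=1$ our two constructions reduce to known ones \cite{CTV,GT,GHR}. Curves of higher genus in threefolds fibred over $\oP^1$ were used to construct hyperk\"ahler metrics by Nash \cite{Nash} and Bielawski \cite{Bi}.
\par
Our motivation is the question, raised in \cite{Nash,BS}, of what replaces hyperk\"ahler geometry on the moduli space $\sM_{k,m}$ of hyperbolic monopoles. Building on Nash's lifts of spectral curves, \cite{BS} found there a {\em pluricomplex structure}: a sphere of complex structures $J_\zeta$ which do not anticommute. It was related to supersymmetry in \cite{FG}, and a complex-valued $L^2$ form was constructed in \cite{FH1,FH2}. We show that this structure belongs to a second real form of generalised hyperk\"ahler geometry, in which the real structure exchanges the two spheres and $H$ is imaginary. In real terms, there is a canonical pseudo-Riemannian metric, Hermitian for every $J_\zeta$, whose fundamental forms satisfy
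$$ d\omega_\zeta=h\quad\text{for all $\zeta$},$$
with one and the same $3$-form $h$ (Theorem \ref{monopoles}). For Euclidean monopoles $h=0$. Conversely, this equation and the $PSL(2,\cx)$-symmetry determine a geometry of generic type locally, up to finitely many constants (Theorem \ref{symmetric}). Finally, we connect pluricomplex geometry with Hitchin's Einstein metrics \cite{H1}, a relation which was left open in \cite[\S 9.4]{BS}.
\par
The classification is local and assumes analyticity. It does not cover non-generic relative positions, and we do not determine the signature of the metric on $\sM_{k,m}$.

\bigskip

{\em Conventions.} All objects are holomorphic, and real structures are real-analytic. Points of $Q$ are written $q=(\zeta,\eta)$, and $\sigma(\zeta)=-1/\bar\zeta$. A sheaf or complex is {\em acyclic} if all its (hyper)cohomology vanishes.

\section{Bihyperhermitian vector spaces and sheaves on a quadric}

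Let $V$ be a complex vector space of dimension $4k$ with a nondegenerate symmetric form $g$. A {\em hyperhermitian family} is a subbundle $A\simeq\sO(-1)^{\oplus 2k}$ of $V\otimes\sO_{\oP^1}$ with isotropic fibres $A_\zeta$. The quotient bundle is $A^\ast$, so $V=H^0(A^\ast)$. Thus $V\simeq E\otimes\cx^2$ with $A_\zeta=E\otimes\zeta$. The $(0,1)$-spaces of the complex structures on a hyperhermitian vector space form such a family.

\begin{definition} A {\em bihyperhermitian structure} on $V$ is a triple $(g,A,B)$, where $A$ and $B$ are hyperhermitian families for $g$.\end{definition}

We pull $A$ and $B$ back to $Q$ by the first and the second projection, and set
\begin{equation} L(g,A,B)=\{(v,gv);\,v\in A\}\oplus\{(v,-gv);\,v\in B\}\subset (V\oplus V^\ast)\otimes\sO_Q.\label{L}\end{equation}
This subbundle is maximal isotropic for the natural pairing. The cokernel of its projection to $V\otimes\sO$ is the {\em characteristic sheaf}, with fibres $V/(A_\zeta+B_\eta)$; compare \cite[\S2]{BS}. For $b\in\Lambda^2V^\ast$ we write $e^b(v,\alpha)=(v,\alpha+b(v,\cdot))$. Our first aim is to recognise the subbundles $e^bL(g,A,B)$.

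\begin{lemma} Let $K$ be a bounded complex of coherent sheaves on $Q$ such that $K$ and $K(-1,-1)$ are acyclic. Then $K$ is quasi-isomorphic to a direct sum of shifts of $\sO(-1,0)$ and $\sO(0,-1)$.\label{beil}\end{lemma}
\begin{proof} The bundles $\sO(-1,-1),\sO(-1,0),\sO(0,-1),\sO$ form a full exceptional collection \cite{Kap}. Acyclicity of $K$ removes the last one, and acyclicity of $K(-1,-1)$ then removes the first. There are no morphisms or extensions between the remaining two.\end{proof}

\begin{proposition} Let $L\subset(V\oplus V^\ast)\otimes\sO_Q$ be a saturated isotropic subsheaf of rank $4k$, and let $\sF$ be the complex $[L\to V\otimes\sO]$, in degrees $-1,0$. Then $L=e^bL(g,A,B)$, for some $b$ and some bihyperhermitian structure, if and only if
\begin{equation} L,\quad \sF(-1,-1),\quad \sF(-2,0),\quad \sF(0,-2)\quad\text{are acyclic.}\label{acyclic}\end{equation}
In this case $b$ and $(g,A,B)$ are unique.\label{recognise}\end{proposition}
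\begin{proof} The conditions on $L$ and $\sF(-1,-1)$ are equivalent, by Lemma \ref{beil}, to
$$L=E\otimes\sO(-1,0)\oplus E'\otimes\sO(0,-1),$$
and the two summands are then canonical. The map from the first summand to $V\otimes\sO$ amounts to a linear map $E\otimes\cx^2\to V$. This is also the map $H^1(L(-2,0))\to V\otimes H^1(\sO(-2,0))$, so it is an isomorphism exactly when $\sF(-2,0)$ is acyclic. The same holds for the second summand and $\sF(0,-2)$. In particular, \eqref{acyclic} is necessary.

Assume \eqref{acyclic}, and let $A,B\subset V\otimes\sO$ be the images of the two summands. The map from the first summand to $V^\ast\otimes\sO$ is a linear map $E\otimes\cx^2=V\to V^\ast$. Hence there is a unique bilinear form $\alpha$ on $V$ such that this summand consists of the $(v,\alpha(v,\cdot))$, $v\in A$. The second summand gives a form $\alpha'$ in the same way.

Isotropy implies $\alpha(v,w)+\alpha'(w,v)=0$ for $v\in A_\zeta$, $w\in B_\eta$. Since $\zeta$ and $\eta$ vary independently, this holds for all $v,w\in V$. Therefore $\alpha=b+g$ and $\alpha'=b-g$, with $b$ skew and $g$ symmetric. Isotropy of each summand now says that $A$ and $B$ are $g$-isotropic.

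Finally, suppose that $g(v,\cdot)=0$. Then $e^b(v,0)$ is orthogonal to $L$. As $L$ is saturated and generically maximal isotropic, $e^b(v,0)$ is a global section of $L$, and so $v=0$.
\end{proof}

The parity of $\dim A_\zeta\cap B_\eta$ does not depend on $(\zeta,\eta)$, and we call the structure {\em even} or {\em odd} accordingly. Two hyperhermitian structures on a Euclidean space give an even structure exactly when they induce the same orientation.

In the even case we can choose, locally on $Q$, a maximal isotropic $P\subset V$ transversal to $A$ and to $B$. Then $B$ is the graph of a skew map $\beta:A\to P\simeq A^\ast$, and the characteristic sheaf is the cokernel of $\beta$. Let $\psi$ be the Pfaffian of $\beta$. The determinant of $A\oplus B\to V\otimes\sO$ is a section of $\sO(2k,2k)$, locally equal to $\psi^2$ up to a unit. Hence, unless it vanishes identically, $\psi$ defines a curve $S$ of bidegree $(k,k)$, which we call the {\em characteristic curve}.

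\begin{definition} An even structure is {\em regular} if $S$ is a smooth curve. An odd structure is {\em regular} if $\dim A_\zeta\cap B_\eta=1$ everywhere on $Q$.\end{definition}

\begin{remark} Regular structures form a dense open set, also among Euclidean ones. Indeed, pairs of maximal isotropic subspaces meeting in dimension $r$ form a submanifold of codimension $r(r-1)/2$. By Kleiman's theorem \cite{Kl}, if $B$ is moved by a general element of $SO(V)$, the map $q\mapsto(A_\zeta,B_\eta)$ is transversal to all of these. It therefore misses those with $r\geq 3$, and meets the one with $r=2$ along a smooth curve. The compact form of $SO(V)$ is Zariski dense. This is what we mean by generic algebraic type.\end{remark}

Let the structure be even, with characteristic curve $S$. Away from $S$ we have $V=A_\zeta\oplus B_\eta$, and \eqref{L} is the graph of the skew form
\begin{equation}\omega_q(v,w)=g(v_A,w_B)-g(v_B,w_A).\label{omega}\end{equation}
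If $p,p'$ are the components of $v,w$ in $P$ for the splitting $V=A\oplus P$, then $\omega(v,w)$ equals $2g(p,\beta^{-1}p')$ plus a holomorphic function. At a smooth point of $S$, $\beta$ is equivalent to the sum of $\left(\begin{smallmatrix}0&\psi\\-\psi&0\end{smallmatrix}\right)$ and an invertible block. Consequently, for a regular structure, the characteristic sheaf is a rank $2$ bundle $\sF$ on $S$. Moreover $\omega$ has a simple pole along $S$, and its polar part is an isomorphism
\begin{equation}\varepsilon:\Lambda^2\sF\longrightarrow\sO_Q(S)/\sO_Q=N_{S/Q}.\label{eps}\end{equation}
These data determine the structure:

\begin{proposition} Let $S\subset Q$ be a reduced curve of bidegree $(k,k)$, and $\sF$ a rank $2$ bundle on $S$ with an isomorphism \eqref{eps}. Suppose that $\sF(-1,-1)$ and $\sF(-2,0)$ are acyclic. Then $V=H^0(\sF)$ has dimension $4k$, and it carries a unique even bihyperhermitian structure for which $\omega$ has its only pole along $S$, with polar part $\varepsilon$. Its characteristic sheaf is $\sF$, and $A_\zeta$ is the image of $H^0(\sF(-1,0))$ under multiplication by a linear form vanishing at $\zeta$.\label{evenlin}\end{proposition}
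\begin{proof} By \eqref{eps}, $\sF^\ast\otimes K_S\simeq\sF(-2,-2)$, so $\sF(0,-2)$ is acyclic by Serre duality. Acyclicity of $\sF(-1,-1)$ gives $H^1(\sF)=0$ and $\dim V=4k$. Lemma \ref{beil} applies to the cone of $V\otimes\sO\to\sF$. The cokernel of this map is therefore locally free. It is also torsion, so it vanishes.

Since $H^1(Q,\sO)=0$, there is a $\Lambda^2V^\ast$-valued meromorphic function $f$ on $Q$ with polar part $\varepsilon$, unique up to a constant. Let $L$ be the sheaf of holomorphic pairs $(v,f(v,\cdot))$. It is saturated and isotropic of rank $4k$. As $\varepsilon$ is nondegenerate and $V$ generates $\sF$, the form $f(v,\cdot)$ is holomorphic exactly when $v$ maps to zero in $\sF$. Thus $0\to L\to V\otimes\sO\to\sF\to0$ is exact, and \eqref{acyclic} holds. Proposition \ref{recognise} gives existence and uniqueness, with $\omega=f-b$. The same sequence identifies $H^0(\sF(-1,0))$ with $H^1(L(-1,0))=E$, which gives the description of $A_\zeta$.\end{proof}

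We turn to regular odd structures. Here $\sK=A+B$ is a subbundle of corank $1$, and $L\cap V^\ast$ is its annihilator. Taking determinants identifies the outer terms of the exact sequence
\begin{equation}0\to\sO(-k,-k)\to L\to V\otimes\sO\to\sO(k,k)\to0.\label{four}\end{equation}
Its class is an element $\lambda\in H^2(\sO(-2k,-2k))$, that is, a linear form on polynomials of bidegree $(2k-2,2k-2)$. Put $W_{a,b}=H^0(\sO(a,b))$ and $W=W_{k,k}$.

\begin{definition} A class $\lambda$ is {\em nondegenerate} if $(P,P')\mapsto\lambda(PP')$ is a perfect pairing both on $W_{k-1,k-1}\times W_{k-1,k-1}$ and on $W_{k-2,k}\times W_{k,k-2}$. We write $V_\lambda$ for the kernel of the map $W\to W_{k-2,k-2}^\ast$ defined by $\lambda$.\end{definition}

\begin{proposition} If $\lambda$ is nondegenerate, then $W\to W_{k-2,k-2}^\ast$ is surjective, and $V_\lambda$ has dimension $4k$ and no base points. An exact sequence \eqref{four} with class $\lambda$ satisfies \eqref{acyclic} if and only if $\lambda$ is nondegenerate and $V$ maps isomorphically onto $V_\lambda$.\label{oddlin}\end{proposition}
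\begin{proof} Define $\sF_\lambda$ by the triangle
$$\sO(-k,-k)[1]\to\sF_\lambda\to\sO(k,k)\stackrel{\lambda}{\longrightarrow}\sO(-k,-k)[2].$$
For a sequence \eqref{four} this is the complex $[L\to V\otimes\sO]$. The long exact sequences show that $\sF_\lambda(-1,-1)$ is acyclic exactly when the first pairing is perfect. Similarly, $\sF_\lambda(-2,0)$ and $\sF_\lambda(0,-2)$ are acyclic exactly when the second one is.

Let $\lambda$ be nondegenerate. If $P\in W_{k-2,k-2}$ and $\lambda(PW)=0$, then $PW_{1,1}$ lies in the kernel of the first pairing, so $P=0$. This gives the surjectivity, and $\dim V_\lambda=(k+1)^2-(k-1)^2=4k$. The only cohomology of $\sF_\lambda$ is therefore $H^0=V_\lambda$. Hence $L$ is acyclic exactly when $V\simeq V_\lambda$. Finally, Lemma \ref{beil} applied to the cone of $V_\lambda\otimes\sO\to\sF_\lambda$ shows that the torsion sheaf $\operatorname{Coker}(V_\lambda\otimes\sO\to\sO(k,k))$ is locally free, and so it vanishes.\end{proof}

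In a holomorphic family the cohomology groups used above have constant dimension. All constructions of this section therefore depend holomorphically on parameters.

\section{Generalised hyperk\"ahler manifolds and their real forms}

Let $H$ be a closed $3$-form on a manifold $M$. A maximal isotropic subbundle $L\subset TM\oplus T^\ast M$ is {\em $H$-integrable} if it is closed under the $H$-twisted Courant bracket. This is the vanishing of a tensor, so it can be tested on a dense set. Where the projection $\sK\subset TM$ of $L$ has constant rank, $L$ is given by a skew form $\varpi$ on $\sK$. It is then $H$-integrable if and only if $\sK$ is involutive and $d\varpi=H$ along the leaves. This fixes our sign convention: $e^b$ replaces $H$ by $H+db$.

\begin{definition} A {\em generalised hyperk\"ahler structure} on a complex manifold $M$ is a holomorphic bihyperhermitian structure on $TM$, together with a closed holomorphic $3$-form $H$, such that the subbundle $L_q$ given by \eqref{L} is $H$-integrable for every $q\in Q$.\end{definition}

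We write $d$ for the exterior derivative along $M$ whenever $q$ is treated as a parameter.

\begin{proposition} An even structure on $TM$, with a characteristic curve at every point, is generalised hyperk\"ahler if and only if $d\omega_q$ extends holomorphically to $M\times Q$. In this case $d\omega_q=H$ for all $q$.\label{nopole}\end{proposition}
\begin{proof} Off the characteristic curves, $H$-integrability of $L_q$ means $d\omega_q=H$. A holomorphic function on $Q$ is constant.\end{proof}

Now let $\tau$ be an antiholomorphic involution of $M$ for which $g$ and the set $M^\tau$ of fixed points are real. Two kinds are of interest.

We say that $\tau$ is of the {\em first kind} if $\tau A_\zeta=A_{\sigma\zeta}$, $\tau B_\eta=B_{\sigma\eta}$, and $H$ is real. It covers the involution $\sigma_+(\zeta,\eta)=(\sigma\zeta,\sigma\eta)$ of $Q$. Then $M^\tau$ has two hyperhermitian structures $I_\zeta$, $I'_\eta$. If $g$ is definite, Gualtieri's theorem \cite{Gua} says that $L_{\zeta,\eta}$ and $L_{\zeta,\sigma\eta}$ are both $H$-integrable exactly when $I_\zeta$ and $I'_\eta$ are integrable and parallel for the two metric connections with torsion $\pm H$. Thus analytic $(4,4)$ geometries in the sense of \cite{GHR} are precisely the definite real forms of the first kind.

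We say that $\tau$ is of the {\em second kind} if $\tau A_\zeta=B_{\sigma\zeta}$, $H$ is imaginary, and $A_\zeta\cap B_{\sigma\zeta}=0$ along $M^\tau$. It covers $\sigma_-(\zeta,\eta)=(\sigma\eta,\sigma\zeta)$. The $A_\zeta$ are then the $(1,0)$-spaces of almost complex structures $J_\zeta$ on $M^\tau$. These form a pluricomplex structure in the sense of \cite{BS}, and $g$ is Hermitian for all of them.

\begin{proposition} Let $J_\zeta$ be an analytic pluricomplex structure on a real manifold, not assumed integrable. Let $g$ be an analytic pseudo-Riemannian metric which is Hermitian for every $J_\zeta$, and put $\omega_\zeta=g(J_\zeta\cdot,\cdot)$. These data are a real form of the second kind if and only if $d\omega_\zeta$ does not depend on $\zeta$. In this case every $J_\zeta$ is integrable.\label{pluri}\end{proposition}
\begin{proof} Complexify, and take $A_\zeta=T^{1,0}_\zeta$ and $B_\eta=T^{0,1}_{\sigma\eta}$. By \eqref{omega}, $\omega_{(\zeta,\sigma\zeta)}=-i\omega_\zeta$. The antidiagonal is maximally totally real in $Q$, so the meromorphic function $q\mapsto d\omega_q$ is constant if and only if it is constant there. Now apply Proposition \ref{nopole}. For $\eta\neq\eta'$, the intersection $L_{\zeta,\eta}\cap L_{\zeta,\eta'}$ is closed under the bracket and projects isomorphically onto $A_\zeta$. Hence $A_\zeta$ is involutive.\end{proof}

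\begin{example} On $H^3\times S^1$, with the complex structures of \cite[\S5]{BS}, horospherical coordinates give $\omega_\zeta=e^{2t}dx\wedge dy+dt\wedge ds$. Thus $d\omega_\zeta$ is twice the volume form of $H^3$, for every $\zeta$.\end{example}

\section{Twistor spaces of even structures\label{even}}

\begin{definition} A {\em twistor threefold} is a complex $3$-manifold $Z$ with a holomorphic map $\rho:Z\to Q$ and an isomorphism $\Theta:\rho^\ast K_Q\to K_Z$. A compact curve $C\subset Z$ is {\em admissible} if $\rho$ maps it isomorphically onto a reduced curve $S$ of bidegree $(k,k)$, and its normal bundle $N$ has $N(-1,-1)$ and $N(-2,0)$ acyclic.\end{definition}

We do not require $\rho$ to be a submersion. For a local nonvanishing $2$-form $\kappa$ on $Q$ we write $\Theta_\kappa$ for the corresponding volume form on $Z$. An admissible curve is a local complete intersection, and adjunction gives an isomorphism
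$$\varepsilon:\Lambda^2N= K_C\otimes K_Z^{-1}\longrightarrow K_S\otimes K_Q^{-1}=N_{S/Q}.$$
At smooth points of $C$ it is characterised by
\begin{equation}\Theta_\kappa(v,w,t)=\kappa(\varepsilon(v,w),t),\qquad t\in TC.\label{adj}\end{equation}

The two theorems of this section rest on one computation. Let $M$ carry an even structure with characteristic curves $S_x$, $x\in M$, and put
$$Y=\{(x,q);\ q\in S_x\}\subset M\times Q.$$
Near a point $y=(x,q)$ at which $S_x$ is smooth, $Y$ is a smooth hypersurface with a local equation $\psi$. The $4$-form
$$\Xi=\omega\wedge\kappa$$
on $M\times Q$ has a simple pole along $Y$. Since $\kappa$ has top degree on $Q$, its full exterior derivative is $d\Xi=d\omega_q\wedge\kappa$. We regard $\sK_y=A_\zeta+B_\eta\subset T_xM$ as a subspace of $T_y(M\times Q)$. It has codimension $4$, and $T_xM/\sK_y$ is the fibre of $\sF$.

\begin{lemma} The form $(\psi\Xi)_y$ is decomposable, with kernel $\sK_y$. Suppose that $\sK_y\subset T_yY$, and let $\vartheta$ be a $3$-form on $T_yY/\sK_y$. Then $(\psi\Xi)_y=d\psi\wedge\vartheta$ if and only if
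$$\vartheta(v,w,t)=\kappa(\varepsilon(v,w),t)\quad\text{for all $v,w\in T_yY$ and $t\in T_qS_x$},$$
where $\varepsilon$ is applied to the images of $v,w$ in $\sF$.\label{point}\end{lemma}
\begin{proof} By \eqref{eps}, $(\psi\omega)_y$ is the form $d\psi(\varepsilon(\cdot,\cdot))$ on $T_xM$. It has rank $2$ and kernel $\sK_y$, which proves the first claim. Both sides of the equation are top forms on the $4$-dimensional quotient by $\sK_y$. Choose $n\in T_qQ$ with $d\psi(n)=1$, and write $\varepsilon(v,w)=cn$. On $(n,v,w,t)$ the two sides take the values $c\,\kappa(n,t)$ and $\vartheta(v,w,t)$.\end{proof}

\begin{theorem} The admissible curves of a given bidegree $(k,k)$ in a twistor threefold form a complex manifold $M$ of dimension $4k$, with a natural even generalised hyperk\"ahler structure. At $C\in M$, the characteristic curve is $\rho(C)$ and the characteristic sheaf is $N$.\label{forward}\end{theorem}
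\begin{proof} Admissibility is an open condition and implies $H^1(N)=0$. Hence $M$ is a smooth open subset of the Douady space, with $T_CM=H^0(N)$. Proposition \ref{evenlin} gives a bihyperhermitian structure on $TM$. By Proposition \ref{nopole}, we only have to show that $d\Xi$ has no pole along $Y$. The singular points of the curves $S_x$ form a set of codimension at least $2$ in $M\times Q$, so we may work near a smooth point.

The hypersurface $Y$ is the universal curve, and so it has a map $\mu:Y\to Z$. The space $\sK_y$ consists of the sections of $N$ vanishing at $q$. It is therefore tangent to $Y$ and annihilated by $d\mu$. Extend $\mu^\ast\Theta_\kappa$ locally to a holomorphic $3$-form $\vartheta$ on $M\times Q$. By \eqref{adj} and Lemma \ref{point},
\begin{equation}\Xi=\frac{d\psi}{\psi}\wedge\vartheta+\Xi',\qquad\text{with $\Xi'$ holomorphic}.\label{log}\end{equation}
The restriction of $\vartheta$ to $Y$ is closed, being the pullback of a top form. Thus $d\psi\wedge d\vartheta$ is divisible by $\psi$, and $d\Xi$ is holomorphic.\end{proof}

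\begin{theorem} Let $M$ be a generalised hyperk\"ahler manifold which is even and regular at a point $x$. Then there are a twistor threefold $Z$ and an admissible curve $C\subset Z$ such that a neighbourhood of $x$ is isomorphic to a neighbourhood of $C$ in the manifold of Theorem \ref{forward}. The germ of $(Z,\rho,\Theta)$ along $C$ is unique.\label{converse}\end{theorem}
\begin{proof} Shrink $M$ so that all characteristic curves are smooth. The form $\Xi$ has a simple pole along $Y$, and $d\Xi=H\wedge\kappa$ is holomorphic. The identity $d(\psi\Xi)=d\psi\wedge\Xi+\psi\,d\Xi$ shows that $d\psi\wedge\psi\Xi$ vanishes along $Y$. Hence $\Xi$ is of the form \eqref{log}. Its residue $\vartheta_\kappa=\vartheta|_Y$ is closed, because $d\Xi$ is holomorphic, and it depends $\sO_Q$-linearly on $\kappa$.

Along $Y$ we have $\psi\Xi=d\psi\wedge\vartheta$. By Lemma \ref{point}, it follows that $\sK\subset TY$ and that $\sK$ is the kernel of $\vartheta_\kappa$. The kernel of a closed form of constant rank is involutive. Thus $\sK$ defines a holomorphic foliation of $Y$ of codimension $3$, and $\vartheta_\kappa$ is a transverse volume form. The projection $Y\to Q$ is constant on the leaves. In particular, the compact curve $S_x\subset Y$ is nowhere tangent to them.

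Choose a smooth complement to $\sK\oplus TS_x$ in $TY|_{S_x}$ and exponentiate it. This gives a real $6$-dimensional submanifold $Z\supset S_x$ which is transversal to the leaves. As a transversal to a holomorphic foliation, $Z$ inherits a complex structure. Projection along the leaves is a holomorphic submersion $\mu$ from a tubular neighbourhood onto $Z$. The map to $Q$ and the forms $\vartheta_\kappa$ descend, and make $Z$ a twistor threefold.

For $x'$ near $x$, the curve $C_{x'}=\mu(S_{x'})$ is mapped isomorphically onto $S_{x'}$ by $\rho$. Its normal bundle is
$$TY/(\sK+TS_{x'})=(T_{x'}M\otimes\sO_{S_{x'}})/\sK=\sF.$$
By \eqref{acyclic}, $C_{x'}$ is admissible, and the Kodaira--Spencer map $T_{x'}M\to H^0(\sF)$ is an isomorphism. So $M$ is locally the full space of deformations of $C=C_x$. Lemma \ref{point} shows that the form $\varepsilon$ defined by \eqref{adj} is the polar part of $\omega$. The two bihyperhermitian structures therefore agree, by the uniqueness in Proposition \ref{evenlin}, and so do the forms $H=d\omega_q$.

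Finally, suppose that some twistor threefold gives rise to $M$. The proof of Theorem \ref{forward} shows that it is the local leaf space of $\sK$, with $\mu^\ast\Theta_\kappa=\vartheta_\kappa$. This proves uniqueness.\end{proof}

\begin{remark} The correspondence respects real structures. For an involution of the first or the second kind, complex conjugation takes $\omega_q$ to $\omega_{\sigma_+q}$ or to $-\omega_{\sigma_-q}$, respectively. Taking residues, we obtain an antiholomorphic involution $\tau$ of $Z$ which covers $\sigma_\pm$ and satisfies
\begin{equation}\ol{\tau^\ast\Theta_\kappa}=\pm\Theta_{\kappa'},\qquad \kappa'=\ol{\sigma_\pm^\ast\kappa}.\label{real}\end{equation}
Conversely, suppose that $\tau$ satisfies \eqref{real}. Take the complex conjugate of $(g,A,B)$, exchanging the two families in the case of $\sigma_-$. The resulting structure has the same polar part $\varepsilon$, so it equals $(g,A,B)$ by Proposition \ref{evenlin}. Thus the $\tau$-invariant curves form a real form of the corresponding kind. For $\sigma_-$ we must also ask that they avoid the antidiagonal.\label{reality}\end{remark}

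A twistor threefold has a canonical vector field $\xi$, defined by $\iota_\xi\Theta_\kappa=\rho^\ast\kappa$. It vanishes precisely at the critical points of $\rho$. It is tangent to the fibres of $\rho$, and it preserves $\Theta$ because $\rho^\ast\kappa$ is closed. Its flow therefore acts on admissible curves, and we obtain:

\begin{corollary} A connected regular even generalised hyperk\"ahler manifold has a canonical Killing field $\xi_M$, which preserves $H$ and all $A_\zeta$, $B_\eta$. It vanishes identically if and only if the characteristic curve is constant.\hfill$\Box$\end{corollary}

We now make the general solution explicit. Fix a regular even structure on $V$, with data $(S,\sF,\varepsilon)$. Fix also a vector $v\in V$ which, as a section of $\sF$, has no zeros; this excludes at most a hypersurface in $V$. Let $\sI$ be the sheaf on $S$ of germs of holomorphic functions on $Q$ vanishing on $S$. The extension
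\begin{equation}0\to\sO_S\stackrel{v}{\longrightarrow}\sF\stackrel{\varepsilon(v,\cdot)}{\longrightarrow}N_{S/Q}\to0\label{ext}\end{equation}
has a class $e\in H^1(S,\sI/\sI^2)$.

\begin{corollary} Germs of generalised hyperk\"ahler manifolds with tangent structure $V$ and with $\xi_M=v$ at the base point correspond bijectively to lifts of $e$ to $H^1(S,\sI)$. These lifts form a nonempty affine space of infinite dimension, and each is represented by one holomorphic function of two variables. If $V$ is Euclidean and $v$ is real, the $\sigma_+$-invariant lifts give Riemannian $(4,4)$ geometries.\label{two}\end{corollary}
\begin{proof} The field $\xi$ has no zeros on $C$. Hence $Z$ has local coordinates $(q,u_i)$ with $\xi=\partial/\partial u_i$ and $\Theta_\kappa=du_i\wedge\kappa$, and we may take $u_i=0$ on $C$. The differences $u_i-u_j$ form a cocycle with values in $\sI$. Its class determines the germ of $Z$, and every class occurs. By \eqref{adj}, $\varepsilon(\xi,\cdot)=d\rho$, so the class reduces modulo $\sI^2$ to that of \eqref{ext}. The bijection now follows from Theorems \ref{forward} and \ref{converse}.

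Cover $S$ by a closed disc and the closure of its complement. Both are Stein compacta in $Q$. Thus a class in $H^1(S,\sI)$ is represented by one function defined near the boundary circle. The same cover shows that $H^1(S,\sI)\to H^1(S,\sI/\sI^r)$ is onto for every $r$, and the dimension of the latter space is unbounded.

In the real case, averaging gives invariant lifts. Each of them defines an antiholomorphic automorphism of $Z$ preserving $C$ and satisfying \eqref{real}. It is an involution, since $H^0(S,\sI)=0$. The metric is definite at the base point, and hence nearby.\end{proof}

In other words, $Z$ is part of a principal $\cx$-bundle over a neighbourhood of $S$. The manifold consists of the nearby curves on which this bundle is trivial, together with a trivialisation.

\begin{example} For $k=1$, the real $(1,1)$-curves are the points of a round $3$-sphere, and a principal $\cx$-bundle corresponds to an abelian monopole on an open subset of it. This is the setting of \cite{CTV,GT}. If instead $\rho$ maps $Z$ submersively onto the diagonal, then $K_Z\simeq\sO(-4)$, and we have the usual twistor space of a hyperk\"ahler $4$-manifold.\end{example}

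\section{Odd structures and contour integrals}

Let $\phi_0\in W$, viewed as a polynomial in $\zeta,\eta$. Let $G(w,\zeta,\eta)$ be holomorphic near the torus $\{w=\phi_0(\zeta,\eta),\ |\zeta|=|\eta|=1\}$. For $\phi\in W$ close to $\phi_0$, consider the $(k-1)^2$ equations
\begin{equation}\oint\!\!\oint\zeta^a\eta^b\,G_w(\phi,\zeta,\eta)\,d\zeta\,d\eta=0,\qquad 0\leq a,b\leq k-2,\label{constraint}\end{equation}
and the linear form
\begin{equation}\lambda_\phi(P)=\oint\!\!\oint P\,G_{ww}(\phi,\zeta,\eta)\,d\zeta\,d\eta,\qquad P\in W_{2k-2,2k-2}.\label{hankel}\end{equation}

\begin{theorem} Suppose that $\phi_0$ satisfies \eqref{constraint} and that $\lambda_{\phi_0}$ is nondegenerate. Then the solutions of \eqref{constraint} near $\phi_0$ form a manifold $M_G$ of dimension $4k$, with a natural regular odd generalised hyperk\"ahler structure. Conversely, every generalised hyperk\"ahler manifold is isomorphic to some $M_G$ near each point at which it is odd and regular.\label{odd}\end{theorem}
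\begin{proof} Let $Z$ be the total space of $\sO(k,k)$, with fibre coordinate $w$, and let $\mathcal A$ be the restriction of the sheaf $\sO_Z$ to the section $\phi_0$. Cover $Q$ by the four products of closed hemispheres. These sets and their intersections lift to Stein compacta in $Z$. Applying the Mayer--Vietoris sequence in each variable, we see that $G$ defines a class in $H^2(Q,\mathcal A)$, and that every class arises in this way.

Represent the class by a cocycle $G_{ijl}$ on a finite open cover $\{Q_i\}$. Up to a fixed constant, the double integral is the trace on $H^2(Q,K_Q)$. By Serre duality, \eqref{constraint} says that the class of $\partial_wG_{ijl}(\phi)$ in $H^2(\sO(-k,-k))$ vanishes, while \eqref{hankel} is the class of $\partial_w^2G_{ijl}(\phi)$ in $H^2(\sO(-2k,-2k))$.

We begin with a construction. Let $M$ be a germ of a manifold, and let $\phi:M\to W$ take values in the solutions of \eqref{constraint}. Assume that the $1$-form $d\phi(q)$ is nonzero for every $q$. Then
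\begin{equation}\partial_wG_{ijl}(\phi)=(\delta u)_{ijl},\label{u}\end{equation}
for sections $u_{ij}$ of $\sO(-k,-k)$ which depend holomorphically on the point of $M$. These are unique up to a coboundary, since $H^1(\sO(-k,-k))=0$. As $d(\partial_wG(\phi))\wedge d\phi=0$, the $2$-forms $du_{ij}\wedge d\phi$ form a cocycle. Since $H^1(Q,\sO)=0$, we can write
\begin{equation}du_{ij}\wedge d\phi=\omega_i-\omega_j,\label{split}\end{equation}
with $2$-forms $\omega_i$ on $M$ depending holomorphically on $q\in Q_i$. The $3$-forms $d\omega_i$ agree on overlaps, so they equal a closed form $H_0$ which is independent of $q$.

The $\omega_i$ also agree on $\sK=\Ker d\phi(q)$. They define an $H_0$-integrable subbundle
$$L_q=\{(v,\ \omega_i(v,\cdot)+c\,d\phi(q));\ v\in\sK,\ c\in\cx\}.$$
Up to a transformation $e^b$ with $b$ independent of $q$, this family depends only on the class of $G$. At each point of $M$ it fits into a sequence \eqref{four}. The local splittings of $L\to\sK$ given by the $\omega_i$ differ by $du_{ij}|_\sK$. The cochain $du_{ij}$ is defined on all of $TM$, and by \eqref{u} its coboundary is $\partial_w^2G_{ijl}(\phi)\,d\phi$. Therefore the class of \eqref{four} is $\lambda_\phi$, up to a fixed nonzero constant.

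Now let $\lambda=\lambda_{\phi_0}$ be nondegenerate. The linearisation of \eqref{constraint} is the map $W\to W_{k-2,k-2}^\ast$ defined by $\lambda$. By Proposition \ref{oddlin}, $M_G$ is smooth, and its tangent space $V_\lambda$ has no base points. The construction thus applies to the inclusion $M_G\subset W$, and $L$ satisfies \eqref{acyclic}. Proposition \ref{recognise} gives $L=e^bL(g,A,B)$, and $(g,A,B)$ is generalised hyperk\"ahler with $H=H_0-db$.

For the converse, let $M$ be the germ of a regular odd structure at a point $x$. The last map in \eqref{four} is a $W$-valued $1$-form $\alpha$ on $M$, and $\alpha:TM\to W$ is injective by Proposition \ref{oddlin}. For each $q$, the distribution $\sK=\Ker\alpha(q)$ is involutive. Hence $d\alpha=\theta\wedge\alpha$, where $\theta$ is a section over $M\times Q$ of $T^\ast M/\sO(-k,-k)$. As $H^1(\sO(-k,-k))=0$, this section lifts to a $1$-form $\theta$ on $M$ which does not depend on $q$.

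Then $d\theta\wedge\alpha(q)=0$ for all $q$. The $\alpha(q)$ span $T^\ast M$, which has rank at least $4$, so $d\theta=0$. After rescaling $\alpha$ by a function we therefore have $\alpha=d\phi$, for an immersion $\phi:M\to W$. Put $\phi_0=\phi(x)$. The leaves of $\sK$ are the fibres of the submersion $M\times Q\to Z$, $(x',q)\mapsto\phi(x')(q)$.

Write $H=db_0$. The family $e^{-b_0}L_q$ is given by a closed $2$-form $\varpi$ along these fibres. By the Poincar\'e lemma along the fibres, there are a finite cover $\{Q_i\}$ and $1$-forms $\theta_i$ on $M$, holomorphic in $q\in Q_i$, with $d\theta_i|_\sK=\varpi$. After refining the cover, the same lemma gives
$$\theta_i-\theta_j=df_{ij}+u_{ij}\,d\phi.$$
The functions $(\delta f)_{ijl}$ are constant on the fibres, so they equal $-G_{ijl}(\phi)$ for a cocycle $G_{ijl}$ with values in $\mathcal A$. Applying $\delta$ to the last display gives \eqref{u}, and applying $d$ gives \eqref{split} with $\omega_i=d\theta_i$.

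Thus $\phi$ satisfies \eqref{constraint}, and $e^{-b_0}L$ is the family constructed above from $G$. By Proposition \ref{oddlin}, $\lambda_{\phi_0}$ is nondegenerate, so $\phi$ is a local isomorphism onto $M_G$. It preserves $(g,A,B)$ and $H$, by the uniqueness in Proposition \ref{recognise}.\end{proof}

\begin{remark} The map $\phi$ is unique up to scaling and translation, and it determines the class of $G$. Real forms of the first kind therefore correspond to classes which are real for the lift of $\sigma_+$ to $\sO(k,k)$. Any regular odd Euclidean structure, taken with constant coefficients, gives such a class. Its small real perturbations, chosen to preserve \eqref{constraint} at $\phi_0$, give Riemannian examples. For $k=1$ there are no constraints, and one recovers the conformally flat metrics of \cite{GHR}, with harmonic conformal factor $\lambda_\phi(1)$.\end{remark}

\section{Generalised hyperk\"ahler geometry of hyperbolic monopoles: existence\label{exist}}

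Let $\sM_{k,m}$ be the moduli space of framed $SU(2)$-monopoles on $H^3$ of charge $k$ and mass $m\in\frac12\oN$, $m>0$. Put $n=2m+k$, and let $Z$ be the complement of the zero section in $\sO(n,-n)$ over $Q$. It has an antiholomorphic involution $\tau$ which covers $\sigma_-$ and inverts the fibre coordinate.

We use the following facts from \cite{Nash} and \cite[\S8]{BS}. A framed monopole corresponds to a $\tau$-invariant lift $C\subset Z$ of its spectral curve. The spectral curve is reduced, has bidegree $(k,k)$, and avoids the antidiagonal. The bundle $N(-1,-1)$ is acyclic, and $T\sM_{k,m}$ is the real part of $H^0(N)$. The $(1,0)$-space of $J_\zeta$ consists of the sections of $N$ vanishing over $\zeta$. Finally, $N(-2,0)$ is acyclic on a dense open subset $\sM^\circ_{k,m}$ \cite[Theorem 8.3]{BS}, on which the $J_\zeta$ form a pluricomplex structure.

\begin{theorem} The pluricomplex structure of $\sM^\circ_{k,m}$ belongs to a generalised hyperk\"ahler real form of the second kind. Thus there are a canonical $PSL(2,\cx)$-invariant pseudo-Riemannian metric $g$, Hermitian for every $J_\zeta$, and a closed real $3$-form $h$, such that
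$$d\bigl(g(J_\zeta\cdot,\cdot)\bigr)=h\qquad\text{for all $\zeta\in\oP^1$}.$$\label{monopoles}\end{theorem}
\begin{proof} Let $s$ be a local fibre coordinate on $Z$. The form $\Theta_\kappa=d\log s\wedge\rho^\ast\kappa$ does not depend on the choice of $s$. It makes $Z$ a twistor threefold, and it is invariant under $SL(2,\cx)\times SL(2,\cx)$. The curves corresponding to points of $\sM^\circ_{k,m}$ are admissible. Since $\tau$ inverts $s$, \eqref{real} holds with the minus sign. The result follows from Theorem \ref{forward}, Remark \ref{reality} and Proposition \ref{pluri}. The complex structures are those of \cite{BS}, by the last statement of Proposition \ref{evenlin}.\end{proof}

The canonical Killing field $\xi_M$ is $i$ times a generator of the circle action which changes the framing.

\section{Generalised hyperk\"ahler geometry of hyperbolic monopoles: description}

\subsection{Characterisation by symmetry} The isometries of $H^3$ act on $\sM_{k,m}$ and permute the $J_\zeta$ by M\"obius transformations. After complexification we obtain an infinitesimal action of $\fsl_2\oplus\fsl_2$ which preserves $g$ and permutes the $A_\zeta$ and $B_\eta$ through the standard action on $Q$. We call a structure with such an action {\em symmetric}. The next result shows that symmetry reduces the free function of Corollary \ref{two} to finitely many constants.

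\begin{theorem} Let $M$ be a symmetric generalised hyperk\"ahler manifold, even and regular at $x$. Choose affine coordinates so that $S_x$ meets $\{\zeta=\infty\}\cup\{\eta=\infty\}$ in $2k$ distinct points. Then there are $a\in\cx$ and an abelian integral $u$ on $S_x$ with the following properties:
\begin{itemize}
\item[(i)] $du$ has at most simple poles, with residue $-a$ where $\zeta=\infty$ and residue $a$ where $\eta=\infty$, and it has no other poles;
\item[(ii)] near $x$, $M$ is the space of pairs $(S',u')$ close to $(S_x,u)$, such that $du'$ has the same residues and periods as $du$;
\item[(iii)] the structure of $M$ is given by Theorem \ref{forward}, with $\Theta_\kappa=du\wedge\kappa$.
\end{itemize}
In particular, the germ of $M$ is determined by $S_x$, by $a$, and by $2(k-1)^2$ periods. For hyperbolic monopoles, $a=2m+k$ and all periods lie in $2\pi i\oZ$.\label{symmetric}\end{theorem}
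\begin{proof} The action preserves $\omega$ on $M\times Q$, and hence it preserves $Y$, $\sK$ and the residue. It therefore descends to the threefold $Z$ of Theorem \ref{converse}, where it preserves $\Theta$ and covers the action on $Q$. Thus $\rho$ is a submersion, and $\xi$ has no zeros and commutes with the action.

Where $\zeta$ and $\eta$ are finite, $\xi$ and the lifts of $\partial_\zeta$, $\partial_\eta$ form a commuting frame. They define local coordinates $(\zeta,\eta,u)$, with $u$ unique up to an additive constant. The lifts of $\zeta\partial_\zeta$ and $\zeta^2\partial_\zeta$ commute with $\partial_u$ and $\partial_\eta$. The bracket relations of $\fsl_2$ then force them to be
$$\zeta\partial_\zeta+\tfrac a2\,\partial_u,\qquad \zeta^2\partial_\zeta+a\zeta\,\partial_u,$$
for a constant $a$. The second copy of $\fsl_2$ gives a constant $a'$ in the same way.

Near $\zeta=\infty$ we use the lift of $\zeta^2\partial_\zeta$ in place of that of $\partial_\zeta$. The resulting regular coordinate has differential $du-a\,d\log\zeta$. Similarly, $du-a'\,d\log\eta$ is regular near $\eta=\infty$. Hence $du$ is a closed meromorphic $1$-form on $Z$ with logarithmic poles, and $\Theta_\kappa=du\wedge\kappa$. The residue theorem on $C$ gives $k(a+a')=0$, which proves (i) and (iii).

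The charts just constructed differ by constant translations of $u$, and the monodromy of $u$ is given by the periods of $du|_C$. A lift of a nearby curve $S'$ to $Z$ is therefore the same as an abelian integral on $S'$ with these residues and periods. This proves (ii). For monopoles, $u=\log s$.\end{proof}

By Proposition \ref{pluri}, the theorem applies to any pluricomplex manifold with a $PSL(2,\cx)$-action of this kind and an invariant metric satisfying $d\omega_\zeta=h$, wherever the structure is regular. Such a manifold is locally described by the equations for monopole spectral curves, except that the mass and the periods are no longer required to be integral.

\subsection{Hitchin's metrics} Let $M$ be the complexification of $\sM^\circ_{k,m}$ given by Theorem \ref{forward}. The group $GL(2,\cx)$ acts on $Z$ through the first factor of $Q$. Let $\sV_n$ be the Schwarzenberger bundle on the space $\oP^k$ of effective divisors of degree $k$ on $\oP^1$; its fibre at $D$ is $H^0(D,\sO(n))$.

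A curve $S$ on which $\sO(n,-n)$ is trivial contains no fibre of either projection. The part of $C\in M$ lying over $\{\zeta\}\times\oP^1$ is therefore a divisor $D_\zeta$ together with a trivialisation of $\sO(n)|_{D_\zeta}$, defined up to scale. We obtain a rational curve
$$\gamma_C:\oP^1\to\oP(\sV_n),$$
and $GL(2,\cx)$ acts on these curves by reparameterisation.

\begin{proposition} The action of $GL(2,\cx)$ on $M$ is locally free, and $\gamma_C$ is an immersion with normal bundle $\sO(1)^{\oplus 2k-2}$. The local quotient of $M$ is the complete family of deformations of this curve. It is therefore a complexified quaternionic manifold of dimension $4k-4$, whose twistor space is locally an open subset of $\oP(\sV_n)$.\label{quat}\end{proposition}
\begin{proof} Let $z_0,z_1$ be homogeneous coordinates on the first factor. The action is generated by the fields $z_i\,\partial/\partial z_j$, where the $\partial/\partial z_j$ are sections of $TZ(-1,0)$. A nonzero combination of the $\partial/\partial z_j$ vanishes nowhere and is tangent to the level sets of $\eta$. It is therefore not everywhere tangent to $C$. So these sections span a $2$-dimensional subspace $E_0$ of $E=H^0(N(-1,0))$, and $\gl_2$ embeds in $T_CM=E\otimes\cx^2$ as $E_0\otimes\cx^2$.

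Restriction to the fibre over $\zeta$ identifies $T_CM/A_\zeta=E\otimes\sO(1)_\zeta$ with $H^0(D_\zeta,N)$. This is the tangent space to the space of divisors with a trivialisation. The image of $\gl_2$ in it is the plane $E_0\otimes\sO(1)_\zeta$. The stabiliser of $\zeta$ contributes the direction which rescales the trivialisation, and a complementary element contributes $\gamma_C'(\zeta)$. Hence $\gamma_C$ is an immersion with normal bundle $(E/E_0)\otimes\sO(1)$. The space of sections of this bundle is $T_CM/\gl_2$.\end{proof}

Let $k=2$, so that the quotient is a half-conformally flat $4$-manifold. The curve $\zeta\mapsto D_\zeta$ is a smooth conic in $\oP^2$, since the coefficient matrix of the spectral curve is nondegenerate \cite{MNS}. Points $\eta\in\oP^1$ correspond to tangent lines of the discriminant conic, and the spectral curve is the incidence curve of points of the first conic and tangents of the second. When it is smooth, the Poncelet map is translation by $\sO(1,-1)$, so the two conics admit closed polygons with $n=2m+2$ sides.

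The threefold $\oP(\sV_n)$, with the rational curves lying over such conics, is the twistor space from which Hitchin constructs his Einstein metrics \cite{H1,H2}. Their complexified conformal structure is thus a quotient of the complexified pluricomplex structure of $\sM_{2,m}$, and Proposition \ref{quat} is its analogue in every charge. This relation to monopoles differs from the one in \cite{H1}, where the spectral curve is the preimage of the conic under $Q\to\oP^2$. We make no claim that the quotient carries an Einstein metric when $k\geq3$.

\end{document}
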